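\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\CLs}{\ensuremath{\mathrm{CL}_s}}
\newcommand{\Rp}{\mathbb{R}_+^n}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\bb}{\bar\beta}

\begin{document}

\begin{center}
{\Large\bf Upper limit maps for asymmetric topologies\\[2mm]
from mixed-decay simplified model results}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show how cross section upper limits published for a fixed mixture of decay
modes can be re-used at other branching ratios, without efficiency maps or
recasting. We prove that the observed \CLs\ of a multi-bin Gaussian likelihood
and the flat-prior tail probability of a multi-bin Poisson likelihood are
log-concave in the signal yields, for all data. Observed $r$-values are
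therefore subadditive. For asymptotic \CLs\ with Poisson bins, subadditivity
holds up to an explicit factor. Within these statistical models we derive upper
limit maps for asymmetric topologies and closed-form bounds for any branching
ratio, and we determine in which sense they are optimal.
\end{abstract}

\section{Introduction}

ATLAS and CMS report many of their searches as limits on simplified
models~\cite{Alves}. SModelS~\cite{SModelS} applies these limits to a full
theory by splitting its signal into topologies. When only an upper limit (UL)
map is available, the weight $\sigma\times{\rm BR}$ of a topology is divided by
the corresponding limit, and the theory is excluded if one of these $r$-values
exceeds unity.

Dutta, Kraml, Lessa and Waltenberger~\cite{Dutta} added 84 CMS UL maps to the
SModelS database. Compared with the 8~TeV results, this raised the number of
excluded pMSSM points by a factor 2.3. They had to leave out the maps for mixed
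decays, each of which constrains one particular sum of topologies. This is a
real loss, because such sums contain asymmetric topologies, whose absence is an
important gap in simplified model coverage~\cite{Coverage}. The authors
considered interpolating between the maps for 100\% and 50\% branching ratios,
but noted that this could be validated only by recasting.

SModelS has since acquired global likelihoods and general graph
topologies~\cite{v23,v3}; see~\cite{Constantin} for a recent coverage study.
Those likelihoods are built from efficiency maps, and the recommended remedy for
mixed decays is still to publish efficiencies for each topology~\cite{Forum}.
Other treatments of branching ratios work with the efficiencies in individual
signal regions or with simulated signals~\cite{Alves,Gutschow,Barnard,Triangles}.
The work closest to ours is that of Rao and Whiteson~\cite{Rao}, who proposed,
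explicitly as a heuristic, that the $r$-values of a multi-bin analysis simply
add. In addition, a Gaussian likelihood for a single signal can be recovered
from its observed and expected limits~\cite{Azatov,Proto}. We know of no proven
relation between the \emph{observed} multi-bin \CLs\ limits for different
signals that uses those limits alone.

In this note we prove such a relation: the sum of the $r$-values is an upper
bound on the $r$-value of the sum. The rule of~\cite{Rao} can thus only
overstate an exclusion, but read backwards it lets us subtract known topologies
from a published mixture. We give the inequality and its proof, derive the
constraints that follow from the maps omitted in~\cite{Dutta}, and compare them
with the usual treatment. All results are analytic. We have not produced
numerical maps or repeated the pMSSM scan.

\section{Observed limits for sums of topologies}\label{sec:sums}

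Consider an analysis with $n$ bins and fixed data. A signal is a vector
$s\in\Rp$ of expected yields, with likelihood $L(s)=e^{-\ell(s)}$. We take
$\ell$ to be twice continuously differentiable, with $\ell(us)\to\infty$ as
$u\to\infty$ for $s\ne0$. Our main assumption is
\begin{equation}
K_s(u)\equiv u^2\,\nabla^2\ell(us)\quad\text{is non-decreasing in $u\ge0$,
for every $s\in\Rp$.}\tag{C}
\end{equation}
Here $X\succeq Y$ means that $X-Y$ is positive semidefinite, and
``non-decreasing'' refers to this order. Since $K_s(0)=0$, (C) implies that
$\ell$ is convex, so $L$ decays at least exponentially along every ray.
The condition holds, for all data, in the following cases.
\begin{enumerate}
\item[(i)] \emph{Gaussian bins with any covariance matrix $V$.} Here
$K_s(u)=u^2V^{-1}$. Correlated Gaussian background uncertainties are included
in $V$.
\item[(ii)] \emph{Poisson bins with known backgrounds $b_i>0$.} For observed
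counts $n_i$, the matrix $K_s(u)$ is diagonal with entries $n_i/(s_i+b_i/u)^2$.
\item[(iii)] \emph{Poisson bins with profiled backgrounds, each measured by
$m_i>0$ events in its own control region.} Dropping the bin index,
$\ell(s)=\min_b[s+b-n\ln(s+b)+\tau b-m\ln b]$ with $\tau>0$. The minimiser
solves $n/(s+\hat b)+m/\hat b=1+\tau$, so it does not increase with $s$.
Differentiation gives $K_s(u)=[(s+\hat b/u)^2/n+(\hat b/u)^2/m]^{-1}$, with
$\hat b$ evaluated at $us$, or $K_s=0$ if $n=0$.
\end{enumerate}
Products of such likelihoods also satisfy (C).

For $s\neq0$ define the tail probability
\begin{equation}\label{eq:T}
T(s)=\int_1^\infty L(\mu s)\,d\mu\Big/\int_0^\infty L(\mu s)\,d\mu .
\end{equation}
The upper limit on the signal strength solves $T(\mu_{\rm UL}s)=\alpha$, and
$r(s)=1/\mu_{\rm UL}$. We set $r(0)=0$. Clearly $r(cs)=c\,r(s)$ for $c\ge0$.
This is the flat-prior limit. It coincides with the \CLs\ limit~\cite{CLs} in
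case (i), and in case (ii) for a single bin~\cite{Cousins}.

\begin{theorem}\label{th:main}
Under {\rm(C)}, $\ln T$ is concave on $\Rp\setminus\{0\}$. Consequently, at every
confidence level,
\begin{equation}\label{eq:sub}
r(s_1+s_2)\le r(s_1)+r(s_2).
\end{equation}
\end{theorem}

The difficulty is that $T$ is a ratio of two integrals that both depend on the
shape of the signal. We avoid the ratio by showing that a hazard rate is convex.
Step~2 below adapts the transport argument of Busemann and
Ball~\cite{Busemann,Ball}. Their theorem, that
$x\mapsto1/\int_0^\infty f(yx)\,dy$ is convex for log-concave $f$, corresponds
to the limit $\alpha\to1$ of~\eqref{eq:sub}.

\begin{proof}
\emph{Step 1. The function $F(\xi,s)=\xi[\ell(s+s/\xi)-\ell(s)]$ is jointly
convex for $\xi>0$, $s\in\Rp$.} Put $\mu=1+1/\xi$, write $K_u=K_s(u)$, and let
\[
\bar K=(1+\xi)\int_1^\mu K_u\,\frac{du}{u^2}.
\]
The weight in this integral has total mass one, so (C) gives
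$K_\mu\succeq\bar K\succeq K_1\succeq0$. Using
$\nabla\ell(\mu s)-\nabla\ell(s)=\bar Ks/(1+\xi)$, we find
\[
\partial_\xi^2F=\frac{s^TK_\mu s}{\xi(1+\xi)^2},\qquad
\partial_\xi\nabla_sF=\frac{(\bar K-K_\mu)s}{1+\xi},\qquad
\nabla_s^2F=\xi\,(K_\mu-K_1).
\]
With $e=\omega s/[\xi(1+\xi)]$, the second derivative of $F$ in the direction
$(\omega,d)$ is therefore
\[
\xi\left[e^T\bar Ke+(e-d)^T(K_\mu-\bar K)(e-d)+d^T(\bar K-K_1)d\right]\ge0 .
\]

\emph{Step 2. The hazard rate $\lambda=1/J$ is convex,} where
\[
J(s)=\int_0^\infty e^{-\psi(y,s)}dy,\qquad
\psi(y,s)=\ell((1+y)s)-\ell(s)=yF(1/y,s).
\]
Let $s=\theta_1s_1+\theta_2s_2$, with $s_i\ne0$, $\theta_i>0$ and
$\theta_1+\theta_2=1$, and write $J_i=J(s_i)$. For $0<p<1$ define $y_i(p)$ by
$\int_0^{y_i}e^{-\psi(y,s_i)}dy=pJ_i$. Then $y_i'=J_ie^{\psi_i}$, where
$\psi_i=\psi(y_i,s_i)$. Define $y(p)$ and $\eta_i(p)$ by
\[
\frac1y=\frac{\theta_1}{y_1}+\frac{\theta_2}{y_2},\qquad
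\eta_i=\frac{\theta_i\,y}{y_i}.
\]
Thus $\eta_1+\eta_2=1$, and $y(p)$ increases from $0$ to $\infty$. Step~1 gives
\[
\psi(y,s)\le y\sum_i\theta_iF(1/y_i,s_i)=\sum_i\eta_i\psi_i .
\]
The inequality of arithmetic and geometric means gives
\[
y'=\sum_i\eta_i\,\frac{\eta_iJ_i}{\theta_i}\,e^{\psi_i}
\ \ge\ e^{\sum_i\eta_i\psi_i}\prod_i\Big(\frac{\eta_iJ_i}{\theta_i}\Big)^{\eta_i}.
\]
The last product is at least the corresponding harmonic mean, which is
$(\sum_i\theta_i/J_i)^{-1}$. Hence
$e^{-\psi(y,s)}y'\ge(\sum_i\theta_i/J_i)^{-1}$. Integrating over $p$ yields
$\lambda(s)\le\theta_1\lambda(s_1)+\theta_2\lambda(s_2)$.

\emph{Step 3.} A change of variables shows that
$\lambda(\mu s)/\mu=L(\mu s)/\int_\mu^\infty L(us)\,du$. Therefore
\[
-\ln T(s)=\int_0^1\lambda(\mu s)\,\frac{d\mu}{\mu},
\]
which is convex in $s$ by Step~2. Finally, let $r_i=r(s_i)$ with $s_i\ne0$. The
vector $(s_1+s_2)/(r_1+r_2)$ is a convex combination of the vectors $s_i/r_i$,
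at which $T=\alpha$. It thus has $T\ge\alpha$, that is, $r\le1$.
\end{proof}

The CMS searches~\cite{CMS036,CMS051} apply asymptotic \CLs\ formulae to
Poisson likelihoods. This agrees with \eqref{eq:T} in the Gaussian limit, but
not at low counts, so we treat it separately. The test statistic $\tilde q_\mu$
of~\cite{Cowan} at $\mu=1$ and its Asimov value are
\[
q(s)=2\max_{0\le\nu\le1}[\ell(s)-\ell(\nu s)],\qquad
q_A(s)=2[\ell_A(s)-\ell_A(0)].
\]
Here $\ell_A$ belongs to the background-only Asimov data. In cases (i)--(iii) it
satisfies (C), and $q_A(s)>0$ for $s\ne0$. With $N=\sqrt{q_A}$ and $\Phi$ the
normal distribution function, the asymptotic formulae read
\begin{equation}\label{eq:asym}
\CLs=\frac{\Phi(t-N)}{\Phi(t)},\qquad
t=\begin{cases}N-\sqrt q,&q\le q_A,\\ (q_A-q)/(2N),&q>q_A.\end{cases}
\end{equation}
We call the value of $t$ at the upper limit the \emph{pull} of the signal. In
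case (i) it is the fitted signal strength in units of its standard deviation.

\begin{theorem}\label{th:asym}
In cases {\rm(i)--(iii)} and their products, let $r$ be defined
by~\eqref{eq:asym} at $\alpha=0.05$. For any number of non-zero signals,
\begin{equation}\label{eq:kappa}
r\Big(\sum_is_i\Big)\le\kappa\sum_ir(s_i),
\end{equation}
with $\kappa=2.22$ for all data, and with $\kappa=4/3$ if every $s_i$ has a pull
$|t|\le2$.
\end{theorem}

\begin{proof}
The Hessian of $\ell(s)-\ell(\nu s)$ is $K_s(1)-K_s(\nu)\succeq0$, so $q$ is
convex, and so is $q_A$. Both are non-negative and vanish at $s=0$. Along a ray
$q$ is thus non-decreasing and $q_A$ is strictly increasing, and both are
unbounded.

Next, \CLs\ strictly decreases in each of $q$ and $q_A$. For $q$, this holds
because $\Phi'/\Phi$ is decreasing. For $q_A\ge q$, it follows from
$\CLs=\Phi(-\sqrt q)/\Phi(N-\sqrt q)$. For $q_A<q$, \CLs\ is the ratio
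\eqref{eq:T} with integrand $\exp[-q\mu/2-q_A\mu(\mu-1)/2]$, and raising $q_A$
lowers this integrand for $\mu>1$ and raises it for $\mu<1$. Taking
$q_A\to\infty$ and $q_A\to0$ gives
\begin{equation}\label{eq:sandwich}
\Phi(-\sqrt q)<\CLs<e^{-q/2}.
\end{equation}
In particular, each ray meets the curve
$\Gamma=\{(q_A,q):\CLs=\alpha\}$ exactly once.

Suppose that $P=q+\gamma q_A$, with $\gamma\ge0$, exceeds $c_->0$ on all of
$\Gamma$ and is at most $c_+$ at the points $s_i/r(s_i)$. Let
$\bar s=\sum_is_i/\sum_ir(s_i)$ and $\kappa\ge c_+/c_-$. Convexity gives
$P(\bar s)\le c_+$ and then $P(\bar s/\kappa)\le c_-$. So $\bar s/\kappa$ lies
below the limit on its ray, which is \eqref{eq:kappa}. For $\gamma=0$,
\eqref{eq:sandwich} allows $c_-=2.705$ and $c_+=2\ln20$, whence $\kappa=2.22$.

For the second claim, we parametrise $\Gamma$ by $N=h(t)$, where
\begin{equation}\label{eq:h}
h(t)=t-\Phi^{-1}(\alpha\Phi(t)),\qquad h'=1-\rho,\qquad
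\rho=\alpha\,e^{[(h-t)^2-t^2]/2}.
\end{equation}
Since $\rho$ is the ratio of the values of $\Phi'/\Phi$ at $t$ and at $t-h$, we
have $0<\rho<1$. So $q_A$ increases with $t$ along $\Gamma$, and $q$ decreases.
Tables of the normal distribution give
\begin{center}
\begin{tabular}{c|cccccc}
$t$   & $-2$ & $-1$ & $-1/2$ & $0$ & $1/2$ & $2$\\ \hline
$h$   & 1.052 & 1.412 & 1.659 & 1.960 & 2.317 & 3.656\\
$q_A$ & 1.11 & 1.99 & 2.75 & 3.84 & 5.37 & 13.37\\
$q$   & 5.31 & 4.82 & 4.41 & 3.84 & 3.30 & 2.74
\end{tabular}
\end{center}
For $t\ge0$ we have $q=(h-t)^2$, and
\[
-\frac{dq}{dq_A}=\frac{h-t}{h}\,\frac{\rho}{1-\rho}.
\]
Both factors decrease with $t$, so this arc is convex. Let $\gamma\simeq0.234$
be the value of this expression at $t=1/2$. The minimum of $P$ over $t\ge0$ is
then $P(1/2)=4.56$. Its maximum over $[0,2]$ is the larger of $P(0)=4.74$ and
$P(2)=5.88$.

On an interval $[t_1,t_2]$, monotonicity gives
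$q(t_2)+\gamma q_A(t_1)\le P\le q(t_1)+\gamma q_A(t_2)$. Hence $P>4.45$ on
$[-1/2,0]$, and $P>4.8$ on $[-1,-1/2]$ and for $t\le-1$. Likewise $P<5.8$ on
$[-2,-1]$ and on $[-1,0]$. We may thus take $c_-=4.45$ and $c_+=5.9$, whose
ratio is below $4/3$.
\end{proof}

\section{Impact on models with two decay modes}\label{sec:impact}

Consider pair production of a particle with decay modes $A$ and $B$, at fixed
masses. Let $\epsilon_{AA}$, $\epsilon_{AB}$ and $\epsilon_{BB}$ be the unknown
yield vectors per unit cross section, and let
$R_X=r(\epsilon_X)=1/\sigma^{\rm UL}_X$. The published maps give $R_{AA}$,
$R_{BB}$ and $R_\mix$, where
\begin{equation}\label{eq:mix}
4\epsilon_\mix=\epsilon_{AA}+2\epsilon_{AB}+\epsilon_{BB}
\end{equation}
describes 50\% branching ratios. We state the results for $\kappa=1$. In the
setting of Theorem~\ref{th:asym}, the inequalities of Corollary~\ref{co:asym}
and Theorem~\ref{th:obs} hold with $R_\mix$ replaced by $R_\mix/\kappa$. The
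pull condition then concerns $\epsilon_{AA}$, $\epsilon_{BB}$ and the signal
being tested.

\begin{corollary}\label{co:asym}
Under the assumptions of Theorem~\ref{th:main}, the observed limit on the
asymmetric topology satisfies
\begin{equation}\label{eq:AB}
\frac1{\sigma^{\rm UL}_{AB}}\ \ge\ \frac2{\sigma^{\rm UL}_\mix}
-\frac1{2\sigma^{\rm UL}_{AA}}-\frac1{2\sigma^{\rm UL}_{BB}} .
\end{equation}
Whenever the right-hand side is positive, no stronger limit follows from the
three maps.
\end{corollary}

\begin{proof}
Apply \eqref{eq:sub} to \eqref{eq:mix}. In a one-bin analysis $r$ is linear.
Choosing its three efficiencies proportional to $R_{AA}$, $R_{BB}$ and the
right-hand side of \eqref{eq:AB} reproduces the inputs and gives equality.
\end{proof}

Equation~\eqref{eq:AB} defines an ordinary UL map for a single topology.
Table~\ref{tab:maps} lists the CMS results omitted in~\cite{Dutta} for which it
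is relevant. Only upper bounds on $R_{AA}$ and $R_{BB}$ are needed. For a mixture
published at another branching ratio $\beta_0$, the same proof gives
$2\beta_0(1-\beta_0)R_{AB}\ge R_\mix-\beta_0^2R_{AA}-(1-\beta_0)^2R_{BB}$.

\begin{table}[t]\centering
\begin{tabular}{l|lll}
{\bf Analysis} & {\bf Symmetric maps} & {\bf Derived map} & {\bf Further input}\\ \hline
SUS-16-036 & T2tt, T2bb & T2tb & none\\
SUS-16-049, -051 & T2tt & T2tb & bound on $R_{\rm T2bb}$\\
SUS-16-046, -047 & T5gg & T5Wg (asymmetric part) & bound on $R_{\rm T5WW}$
\end{tabular}
\caption{Mixed-decay results from the appendix of~\cite{Dutta}, with the
topology names and identifications used there. A topology that leaves no events
in the signal regions has $R=0$.}\label{tab:maps}
\end{table}

A general model has weights $w=(w_{AA},w_{AB},w_{BB})$, and possibly further
topologies. Whenever a UL map is applied to just a part of a signal, one assumes
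\begin{equation}
r(s+d)\ge r(s)\quad\text{for the omitted contributions $d$.}\tag{M}
\end{equation}
This can fail if $d$ falls on an excess, but it is already implicit in the usual
rule $r\ge\max(w_{AA}R_{AA},w_{BB}R_{BB})$. We assume it for all $d$ built from
the topologies of the model. In particular, $R_{AA},R_{BB}\le4R_\mix$.

\begin{theorem}\label{th:obs}
Assume \eqref{eq:sub} and {\rm(M)}. With $x_+=\max(x,0)$, let
\[
f(k)=4kR_\mix-(k-w_{AA})_+R_{AA}-(k-w_{BB})_+R_{BB}.
\]
Then
\begin{equation}\label{eq:rule}
r\ \ge\ \max\Big\{w_{AA}R_{AA},\ w_{BB}R_{BB},\ \max_{0\le k\le w_{AB}/2}f(k)\Big\}.
\end{equation}
For every $w$ and all inputs with $R_{AA},R_{BB}\le4R_\mix$, equality holds for
some homogeneous function $r$ that satisfies \eqref{eq:sub} and {\rm(M)}.
\end{theorem}

\begin{proof}
Let $s$ be the signal. For $0\le k\le w_{AB}/2$, the vector
$s+(k-w_{AA})_+\epsilon_{AA}+(k-w_{BB})_+\epsilon_{BB}$ contains every topology
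with at least the weight it has in $4k\epsilon_\mix$. By (M) its $r$-value is at
least $4kR_\mix$, and \eqref{eq:sub} then gives $r(s)\ge f(k)$. The other two
terms follow from (M).

For optimality, choose $y\in\mathbb R^3_+$ to minimise $y\cdot w$ subject to
\[
y_{AA}\le R_{AA},\qquad y_{BB}\le R_{BB},\qquad y_{AA}+2y_{AB}+y_{BB}=4R_\mix .
\]
This linear program is feasible and bounded. With a multiplier $k$ for the
equality constraint, its dual function is $f(k)$ for $k\le w_{AB}/2$ and
$-\infty$ otherwise. As $f$ increases for $k<0$, duality shows that $y\cdot w$
equals the last term of \eqref{eq:rule}. Now consider
$w'\mapsto\max\{w'_{AA}R_{AA},\,w'_{BB}R_{BB},\,y\cdot w'\}$, which describes the
strongest of three counting regions. It is homogeneous, subadditive and
monotone. It reproduces the three inputs and attains \eqref{eq:rule} at $w$.
\end{proof}

For a cross section $\sigma$ and ${\rm BR}(A)=\beta$, the weights are
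$\sigma(\beta^2,2\beta\bb,\bb^2)$ with $\bb=1-\beta$. By symmetry we can take
$\beta\ge1/2$, and we write $\delta=2\beta-1$. Then $f$ is largest at
$k=\sigma\beta\bb$, and
\begin{equation}\label{eq:beta}
r\ \ge\ \sigma\max\big\{\beta^2R_{AA},\ 4\beta\bb R_\mix-\bb\delta R_{BB}\big\}.
\end{equation}
This is the interpolation contemplated in~\cite{Dutta}, with a proof in place of
a validation. Since $R_{BB}\le4R_\mix$, its second term is at least
$4\bb^2R_\mix$, which is what one gets by discarding all signal in excess of the
50\% mixture. That in turn is at least $\bb^2R_{BB}$.

If expected limits are also published, we can drop (M) in the Gaussian case and
bound $r$ from both sides. Put $v_X=V^{-1/2}\epsilon_X$, and let $x$ be
$V^{-1/2}$ times the vector of observed minus background counts. With
$N_X=|v_X|$ and $D_X=x\cdot v_X$, the observed limit is $h(D_X/N_X)/N_X$ and the
median expected limit is $h(0)/N_X$. The function $h$ of \eqref{eq:h} is strictly
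increasing, so the two limits determine $N_X$ and $D_X$, as in~\cite{Azatov}.

\begin{theorem}\label{th:exp}
In case {\rm(i)}, suppose that $v_{AA}$, $v_{AB}$ and $v_{BB}$ have non-negative
scalar products, as they always do for uncorrelated bins. Let the signal consist
of these topologies, with $\beta\ge1/2$, and let the six published limits be
finite. Define
\begin{align*}
D&=\beta\delta D_{AA}+4\beta\bb D_\mix-\bb\delta D_{BB},\\
N_-^2&=\beta^4N_{AA}^2+\bb^2(\beta W_A-\delta N_{BB})^2,
 &W_A^2&=16N_\mix^2-N_{AA}^2,\\
N_+^2&=\bb^4N_{BB}^2+\beta^2(\bb W_B+\delta N_{AA})^2,
 &W_B^2&=16N_\mix^2-N_{BB}^2,
\end{align*}
with non-negative roots. Then the observed $r$-value obeys
\begin{equation}\label{eq:two}
\frac{\sigma N_-}{h(D/N_-)}\ \le\ r\ \le\ \frac{\sigma N_+}{h(D/N_+)} .
\end{equation}
Neither bound can be improved on the basis of the six limits.
\end{theorem}

\begin{proof}
The signal per unit cross section is
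\[
v=\beta^2v_{AA}+2\beta\bb v_{AB}+\bb^2v_{BB}
 =\beta\delta v_{AA}+4\beta\bb v_\mix-\bb\delta v_{BB},
\]
so $x\cdot v=D$. Its likelihood is proportional to
$\exp(D\mu-|v|^2\mu^2/2)$. Raising $|v|$ multiplies this by a decreasing
function of $\mu$, which lowers every quantile. It therefore suffices to show
$N_-\le|v|\le N_+$.

Let $u=2v_{AB}+v_{BB}$ and $g=v_{AA}\cdot u\ge0$. Then $W_A^2=|u|^2+2g$, and
$v=\beta^2v_{AA}+\bb z$ with $z=\beta u-\delta v_{BB}=2\beta v_{AB}+\bb v_{BB}$.
We have $v_{AA}\cdot z\ge\bb g$ and $u\cdot v_{BB}\le W_AN_{BB}$. Hence
\[
|v|^2\ge\beta^4N_{AA}^2+2\beta^2\bb^2g
+\bb^2\big(\beta^2|u|^2-2\beta\delta W_AN_{BB}+\delta^2N_{BB}^2\big)=N_-^2 .
\]
Similarly, let $u'=v_{AA}+2v_{AB}$ and $g'=v_{BB}\cdot u'\ge0$. Then
$W_B^2=|u'|^2+2g'$, and $v=\bb^2v_{BB}+\beta z'$ with
$z'=\bb u'+\delta v_{AA}=\beta v_{AA}+2\bb v_{AB}$. Now
$v_{BB}\cdot z'\le\beta g'$ and $u'\cdot v_{AA}\le W_BN_{AA}$, so
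\[
|v|^2\le\bb^4N_{BB}^2+2\beta^2\bb^2g'
+\beta^2\big(\bb^2|u'|^2+2\bb\delta W_BN_{AA}+\delta^2N_{AA}^2\big)=N_+^2 .
\]

The assumptions imply $16N_\mix^2\ge N_{AA}^2+N_{BB}^2$. If equality holds, then
$N_-=N_+$. Otherwise take three uncorrelated bins with $v_{AA}=N_{AA}e_1$,
$v_{BB}=N_{BB}e_2$ and $v_{AB}=c\,(e_2\cos\theta+e_3\sin\theta)$, where $c>0$ is
fixed by $N_\mix$. For small $\theta>0$ these vectors are linearly independent,
so some $x$ reproduces the three $D_X$. As $\theta\to0$, $|v|\to N_-$. Replacing
$e_2$ by $e_1$ in $v_{AB}$ gives $|v|\to N_+$.
\end{proof}

Table~\ref{tab:example} illustrates the gain for a hypothetical analysis whose
three limits all equal $\sigma_0$. The cross section excluded for \emph{every}
branching ratio is $4\sigma_0$ from the symmetric maps alone. With
\eqref{eq:beta} the two terms cross at $\beta=(1+\sqrt{13})/6$, and it drops to
$(7-\sqrt{13})\sigma_0/2\simeq1.70\,\sigma_0$. With \eqref{eq:two} it is at most
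$1.25\,\sigma_0$.\footnote{The lower bound is $\sqrt{X^2+Y^2}$, with $X=\beta^2$
and $Y=\bb[1+(\sqrt{15}-2)\beta]$. For $\beta\le0.65$ we have $X\ge0.25$ and
$Y\ge0.77$. On $[0.65,1]$ it is at least $0.8X+0.6Y$, which is concave and at
least $0.8$ at both ends.} No method could do better than $\sigma_0$ here.

\begin{table}[t]\centering
\begin{tabular}{l|cccccc}
$\beta$ & 0.5 & 0.6 & 0.7 & 0.8 & 0.9 & 1\\ \hline
Symmetric maps only & 0.25 & 0.36 & 0.49 & 0.64 & 0.81 & 1\\
With mixed map, surplus discarded & 1 & 0.64 & 0.49 & 0.64 & 0.81 & 1\\
Observed limits, Eq.~\eqref{eq:beta} & 1 & 0.88 & 0.72 & 0.64 & 0.81 & 1\\
Lower bound in Eq.~\eqref{eq:two} & 1 & 0.92 & 0.85 & 0.81 & 0.85 & 1\\ \hline
Upper bound in Eq.~\eqref{eq:two} & 1 & 1.06 & 1.10 & 1.10 & 1.07 & 1
\end{tabular}
\caption{Bounds on $r\,\sigma_0/\sigma$ when the three observed limits equal
$\sigma_0$. The last two rows assume that the expected limits do too. These are
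values of the formulae, not CMS results.}\label{tab:example}
\end{table}

\section{Use with SModelS}

The map \eqref{eq:AB} can be tabulated once and stored like any other UL result,
so the decomposition and matching need no change. The stronger rule
\eqref{eq:rule} uses the three weights that the decomposition already provides.
Because $f$ is concave and piecewise linear, only one evaluation is needed. Its
maximum lies at $k=w_{AB}/2$ if $4R_\mix\ge R_{AA}+R_{BB}$, and at
$k=\min\{w_{AB}/2,\max(w_{AA},w_{BB})\}$ otherwise. The rule contains the usual
one, so every point excluded before remains excluded.

The three maps must refer to the same masses, signal regions and likelihood. For
example, the compressed T2tt region of SUS-16-051 uses separate signal
regions~\cite{CMS051} and must be left out. Interpolation errors are handled by
rounding $R_\mix$ down and the subtracted terms up. Each lower bound concerns
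the $r$-value that the analysis itself would have obtained, so using several
maps introduces no trials factor.

\section{Conclusions and outlook}

We proved that the observed Gaussian \CLs\ and the flat-prior Poisson tail
probability are log-concave in the signal. The resulting subadditivity of
$r$-values extends, up to an explicit factor, to asymptotic \CLs\ at low counts.
Mixed-decay maps of the kind omitted from~\cite{Dutta} thus yield limits on
asymmetric topologies and on arbitrary branching ratios, with no knowledge of
the efficiencies. How many more pMSSM points this excludes remains to be
determined.

The proof of Theorem~\ref{th:exp} also suggests a cheap addition to future
publications. In case (i), $|v|^2$ is a quartic and $x\cdot v$ a quadratic
polynomial in $\beta$. Expected limits at five branching ratios, with observed
limits at three of them, therefore fix the limit for all $\beta$, whatever the
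correlations.

\appendix
\section{Note on results not covered}

Our proofs are exact for the statistical models of Section~\ref{sec:sums} and
for yields that are linear in the weights. The following cases lie outside them.
\begin{itemize}
\item The full CMS likelihoods contain signal uncertainties, and background
uncertainties that are correlated between low-count bins. We have not
established (C) for them. Applying our bounds to the CMS maps means
approximating these likelihoods by one of the cases (i)--(iii) or a product of
them. The value $\kappa=4/3$ also assumes a bound on the pull of the tested
signal, which is not published.
\item Limits from a best expected signal region that changes with the signal,
and multi-bin \CLs\ limits from pseudo-experiments, need not obey
\eqref{eq:sub}.
\item For the T5VV results of SUS-16-033 and SUS-16-041, Ref.~\cite{Dutta} lists
no symmetric map from the same analysis. Without other bounds on $R_{AA}$ and
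$R_{BB}$, only the term of \eqref{eq:rule} with
$k=\min(w_{AA},w_{AB}/2,w_{BB})$ is available.
\end{itemize}

\end{document}
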